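\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\gram}[3]{\left[\begin{smallmatrix}#1&#2\\ #2&#3\end{smallmatrix}\right]}

\begin{document}

\subjclass[2020]{Primary 14J28; Secondary 14J50, 11E12.}
\keywords{K3 surfaces, symplectic automorphisms, unimodular lattices, even sets of nodes.}

\title[An odd unimodular lattice and K3 surfaces]{An odd unimodular lattice and K3 surfaces with $(\Z/2\Z)^4$ symplectic action}
\author{Claude}
\date{Autonomous unpublished manuscript}

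\begin{abstract}
Garbagnati and Sarti classified the N\'eron--Severi groups of rank 16 of the projective K3 surfaces with a symplectic action of $(\Z/2\Z)^4$ and of their resolved quotients. They also proved that every K3 surface with 15 nodes is such a quotient. We give short proofs of these theorems. Both classifications are read off from one table, which lists the three types of primitive vectors of the odd unimodular lattice of signature $(3,4)$. The same table shows which cases occur and how the two lists correspond under the quotient map.
\end{abstract}

\maketitle

\section{Introduction}
The translations by the points of order two of an Abelian surface induce a symplectic action of $G=(\Z/2\Z)^4$ on its Kummer surface. The projective K3 surfaces $X$ with a symplectic action of $G$ move in 4-dimensional families, and so do the minimal resolutions $Y$ of the quotients $X/G$. These families are described by three theorems of Garbagnati and Sarti. Two of them determine the N\'eron--Severi groups and the transcendental lattices of $X$ and of $Y$ when the Picard number is 16, \cite[Theorems 7.1 and 8.3]{GS}. The third characterizes the surfaces $Y$ by the presence of 15 disjoint smooth rational curves, \cite[Theorem 8.6]{GS}. For recent work on these families see \cite{FF}, \cite{Gu}. Our purpose is to give a simpler proof of the three theorems. It rests on the following observation. If one halves the intersection form, then the orthogonal complement of the 15 curves on $Y$ becomes the unimodular lattice $I=\langle -1\rangle\oplus U^{\oplus 3}$, and the invariant lattice of $X$ becomes the even sublattice of $I$. So the two classifications are the same problem about a vector of $I$.

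In Section \ref{sec: lattices} we solve this problem with elementary divisors and one explicit isometry (Lemma \ref{orbits}). The statement is a special case of a theorem of Wall, \cite{Wall}, and the isometry is one of Eichler's transvections, \cite{Eichler}, but we give the complete argument. Wall's theorem was applied to the transcendental lattice of a double plane branched along six lines in \cite{LPS}. In Section \ref{sec: X} we deduce the classification of the surfaces $X$ (Theorem \ref{NSX}). Elementary divisors are also the first step of \cite[Section 7.2]{GS}. The descent by reflections and the comparison of discriminants which follow there are no longer needed.

Section \ref{sec: Y} concerns the surfaces $Y$. In Theorem \ref{nodes} we find the even sets among 15 disjoint curves by Beauville's isotropy argument, \cite{Beauville}, and Plotkin's count, \cite{Plotkin}. We then build $X$ in one step, as a Kummer extension. This avoids both the classification of the double covers branched along even sets and the tower of four double covers used in \cite{GS}. The closely related fact that the complement of the curves has fundamental group $G$ is due to Keum and Zhang, \cite[Proposition 1.10]{KZ}. In Theorem \ref{NSY} we obtain $NS(Y)$ and $T_Y$. The proof in \cite{GS} goes through a case analysis in the Kummer lattice and through Nikulin's theorems on existence and uniqueness of lattices and of their embeddings. Those theorems are also used in Catanese's classification of nodal K3 surfaces by binary codes, \cite{Catanese}. We share with \cite{Catanese} the use of quadratic functions on $\F^4$. However, we choose the polarization directly in $I$, so there is no embedding to construct and $T_Y$ comes with a basis. One also sees that one of the cases listed in \cite{GS} occurs only in degree congruent to $14$ modulo $16$ (Remark \ref{mod16}).

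The invariant lattice of $X$ is taken as known in \cite[Theorem 7.1]{GS}. To make the proof independent of that earlier computation, in Section \ref{sec: maps} we recover it from $I$ by means of the quotient map. This also matches the two classifications (Corollary \ref{match}). We work over $\C$ and use freely the basic theory of K3 surfaces, for which we refer to \cite{Huy}. No result of \cite{GS} is used.

\section{Generalities on lattices}\label{sec: lattices}
We denote by $U$ the even unimodular lattice of signature $(1,1)$, by $P^{\vee}$ the dual of a lattice $P$, and by $P(2)$ the group $P$ with the form multiplied by 2.

\subsection{Sublattices of a unimodular lattice}
Let $P$ be a primitive non degenerate sublattice of a unimodular lattice $\Lambda$ and let $N=P^{\perp}$. Every linear form on a primitive sublattice extends to $\Lambda$. So the orthogonal projections $\Lambda\to P^{\vee}$ and $\Lambda\to N^{\vee}$ are surjective, with kernels $N$ and $P$, and they induce isomorphisms
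\begin{equation}\label{glue}
P^{\vee}/P\simeq \Lambda/(P\oplus N)\simeq N^{\vee}/N.
\end{equation}

\begin{lemma}\label{index}
Let $L\in N$ be primitive and write $L\cdot N=r\Z$, $r>0$. Then $\Z L\oplus P$ has index $r$ in the minimal primitive sublattice $S$ of $\Lambda$ which contains it.
\end{lemma}
\begin{proof}
Under $\Lambda\to N^{\vee}$ the lattice $\Z L\oplus P$ is the inverse image of $\Z L$, and $S$ is the inverse image of $N^{\vee}\cap\Q L=\Z(L/r)$.
\end{proof}

\subsection{The lattice $\langle -1\rangle\oplus U^{\oplus 3}$}
Let $I=\Z h\oplus U^{\oplus 3}$, with $(h,h)=-1$. We always write $(x,y)$ for the form of $I$, so that the form of $I(2)$ is $x\cdot y=2(x,y)$. Let $e,f$ be the standard basis of the first copy of $U$. A vector $x$ is \emph{characteristic} if $(x,y)\equiv (y,y)\bmod 2$ for all $y\in I$, that is if $x\in h+2I$. The vectors of even square form the sublattice
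$$I_0=\Z(2h)\oplus U^{\oplus 3}=\{x\in I\ |\ (x,h)\in 2\Z\},$$
which is preserved by every isometry of $I$.

\begin{lemma}\label{orbits}
Up to isometries of $I$, every primitive vector is exactly one of the vectors $v_i$ in the following table, where $t\in\Z$. Moreover $v_i^{\perp}=\langle c_i,\,e-tf\rangle\oplus U^{\oplus 2}$.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|}
\hline
i&v_i&(v_i,v_i)&c_i&\langle c_i,\,e-tf\rangle\\
\hline
1&e+tf&2t&h&\gram{-1}{0}{-2t}\\
2&h+e+tf&2t-1&h+f&\gram{-1}{1}{-2t}\\
3&h+2e+2tf&8t-1&2h+f&\gram{-4}{1}{-2t}\\
\hline
\end{array}
$$
\end{lemma}
\begin{proof}
Identify $U^{\oplus 3}$ with $\bigwedge^2\Z^4$, on which $SL_4(\Z)$ acts by isometries. By the elementary divisor theorem for alternating matrices, each $u\in U^{\oplus 3}$ can be moved to a vector $b(e+tf)$, where $b$ is the greatest common divisor of the coordinates of $u$. Besides these isometries we use
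$$\tau:\quad h\mapsto h+2f,\qquad e\mapsto e+2h+2f,\qquad f\mapsto f,$$
extended by the identity on the last two copies of $U$.

Let $x=ah+u$ be primitive, so that $\gcd(a,b)=1$. We move $u$ into the second copy of $U$ and apply $\tau$, obtaining $ah+(2af+u)$. The coordinates of $2af+u$ have greatest common divisor $m=\gcd(2a,b)\in\{1,2\}$. Hence $x$ is equivalent to a vector
$$ah+m(e+tf).$$
The isometries $\tau^{\pm1}$ send it to vectors of the same shape, with $a\pm 2m$ in place of $a$ and another $t$. Using also $h\mapsto -h$, we arrive at $0\leq a\leq m$. By primitivity $(a,m)$ is $(0,1)$, $(1,1)$ or $(1,2)$, which gives $v_1$, $v_2$, $v_3$.

Only $v_1$ has even square, only $v_3$ is characteristic, and in each row the square determines $t$. So no two of these vectors are equivalent. Finally, $\alpha h+\beta e+\gamma f$ is orthogonal to $v_i$ if and only if $a\alpha=m(t\beta+\gamma)$, and $c_i$, $e-tf$ is a basis of the solutions.
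\end{proof}

\section{K3 surfaces with a symplectic action of $(\Z/2\Z)^4$}\label{sec: X}
\subsection{The action and its quotient}
Let $G=(\Z/2\Z)^4$ be a group of symplectic automorphisms of a projective K3 surface $X$. Each $g\neq 0$ in $G$ has exactly 8 fixed points, and the minimal resolution $Y$ of $X/G$ is a K3 surface, \cite[Section 5]{Nsympl}. The stabilizer of a point embeds in $SL_2(\C)$, whose only involution is $-1$. So the fixed points of $g$ form one orbit, and $X/G$ has 15 nodes, one for each $g\neq 0$. If $\widetilde{X}$ is the blow up of $X$ at the 120 fixed points, we have the quotient map
$$\pi:\widetilde{X}\lra \widetilde{X}/G=Y.$$
The invariant lattice is
\begin{equation}\label{invariant}
H^2(X,\Z)^G\simeq\langle -8\rangle\oplus U(2)^{\oplus 3}=I_0(2).
\end{equation}
This is known from \cite{GSell}, and it is proved again in Proposition \ref{pullback}. Let $\Omega$ be its orthogonal complement in $H^2(X,\Z)$.

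\subsection{The lattices $NS(X)$ and $T_X$}
\begin{theorem}[{\cite[Theorem 7.1]{GS}}]\label{NSX}
We have $\rho(X)\geq 16$. Assume that $\rho(X)=16$. Let $L$ be a generator of $NS(X)\cap\Omega^{\perp}$, with $L^2=2d>0$, and let $r$ be the index of $\Z L\oplus\Omega$ in $NS(X)$. Up to isometries of $\langle -8\rangle\oplus U(2)^{\oplus 3}$, exactly one of the following holds, with $t\geq 1$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|c|}
\hline
\multicolumn{1}{|c|}{L}&L^2&r&T_X\\
\hline
w_1=(0,1,t,0,0,0,0)&4t&2&\langle -8\rangle\oplus\langle -4t\rangle\oplus U(2)^{\oplus 2}\\
w_2=(1,2,2t,0,0,0,0)&8(2t-1)&4&\gram{-8}{4}{-4t}\oplus U(2)^{\oplus 2}\\
w_3=(1,4,4t,0,0,0,0)&8(8t-1)&8&\gram{-8}{2}{-4t}\oplus U(2)^{\oplus 2}\\
\hline
\end{array}
$$
In particular $d$ is even, the case $r=4$ requires $d\equiv 4\bmod 8$, and the case $r=8$ requires $d\equiv -4\bmod 32$.
\end{theorem}
\begin{proof}
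By \eqref{invariant} the lattice $\Omega$ is negative definite of rank 15. It is orthogonal to the invariant line $H^{2,0}(X)$, so it lies in $NS(X)$. As $X$ is projective, $\rho(X)\geq 16$. If equality holds, then $NS(X)$ is the minimal primitive sublattice containing $\Z L\oplus\Omega$, and $T_X$ is the orthogonal complement of $L$ in $I_0(2)$.

The vector $L$ is primitive in $I_0$. So it is either a primitive vector of $I$ of even square or twice a primitive vector of $I$ of odd square. By Lemma \ref{orbits} we may assume that $L$ is $v_1$, $2v_2$ or $2v_3$. In the basis $2h,e,f,\ldots$ of $I_0$ these are $w_1$, $w_2$, $w_3$. The ideal $w_i\cdot I_0(2)$ is generated by $2$, $4$, $8$ respectively, which gives $r$ by Lemma \ref{index}. To obtain $T_X$ we intersect $v_i^{\perp}$ with $I_0$, that is we replace $c_1,c_2,c_3$ by $2c_1,2c_2,c_3$, and we multiply the form by 2.
\end{proof}

\begin{rem}
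Every row occurs for every $t\geq 1$, see Corollary \ref{match}. For fixed $d$, different rows give non isometric lattices $NS(X)$, since the discriminant is $2^{10}d/r^2$ up to sign. Conversely, although we do not need this, $d$ and $r$ determine $NS(X)$ up to isometry. Indeed they determine $T_X$, and an even indefinite lattice of rank 16 whose discriminant group has at most 6 generators is determined by its signature and its discriminant form, \cite[Corollary 1.13.3]{Nforms}.
\end{rem}

\section{The quotient surface}\label{sec: Y}
Let $V=\F^4$ and $V^{\times}=V\setminus\{0\}$. We will use several times that
\begin{equation}\label{sum}
\sum_{p\in V}\varphi(p)=0\quad\mbox{for every polynomial }\varphi:V\to\F\mbox{ of degree at most }3,
\end{equation}
which holds because each monomial of $\varphi$ misses a variable.

Let $M_p$, $p\in V^{\times}$, be pairwise orthogonal classes of square $-2$. For $W\subset V^{\times}$ we put $\bar{M}_W=\frac12\sum_{p\in W}M_p$, and we identify a function $V^{\times}\to\F$ with its support. Let $M$ be the lattice generated by the $M_p$ and by the classes $\bar{M}_{\ell}$, where $\ell$ is a linear form on $V$. This is the lattice $M_{(\Z/2\Z)^4}$ of \cite[Section 7]{Nsympl} and \cite{GS}.

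\subsection{Fifteen disjoint rational curves}
\begin{theorem}[{\cite[Theorem 8.6]{GS}}]\label{nodes}
Let $Y$ be a projective K3 surface containing 15 disjoint smooth rational curves. Then:
\begin{itemize}
\item[1)] the curves can be labelled $M_p$, $p\in V^{\times}$, in such a way that the minimal primitive sublattice of $NS(Y)$ containing them is $M$;
\item[2)] they are the exceptional curves of a minimal resolution $Y\to X/G$, where $X$ is a projective K3 surface on which $G=(\Z/2\Z)^4$ acts symplectically.
\end{itemize}
\end{theorem}
\begin{proof}
{\bf 1)} Let $C\subset\F^{15}$ be the space of the even sets, that is the kernel of the map $\F^{15}\to H^2(Y,\F)$ defined by the curves. The image of this map is totally isotropic for a non degenerate bilinear form in dimension 22. So $\dim C\geq 15-11=4$.

Let $B\sim 2D$ be the sum of the curves in an even set with $w>0$ elements. The only member of $|B|$ is $B$, which is reduced, so neither $D$ nor $-D$ is effective. By Riemann--Roch $0\geq\chi(D)=2-w/4$, hence $w\geq 8$.

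Consider a subspace of $C$ of dimension $k$, and let $n$ be the number of coordinates which do not vanish identically on it. Each of these coordinates equals 1 on half of the subspace. Counting all the non zero entries we get
$$n\,2^{k-1}\geq 8(2^k-1),\qquad\mbox{that is}\qquad n\geq 16-2^{4-k}.$$
Thus $k=5$ is impossible and $\dim C=4$. The case $k=4$ shows that no coordinate vanishes on $C$. The case $k=3$ shows that no two coordinates have the same kernel in $C$. So the coordinates are the 15 non zero points of the dual space of $C$, which we identify with $V$, and $C$ is the space of the linear forms on $V$. An integral class in the rational span of the $M_p$ has coefficients in $\frac12\Z$, so 1) follows.

{\bf 2)} Let $\ell_1,\ldots,\ell_4$ be a basis of $C$. Choose rational functions $F_j$ on $Y$ with divisors $\sum_{\ell_j(p)=1}M_p-2D_j$, and let $\pi:\widetilde{X}\to Y$ be the normalization of $Y$ in $\C(Y)(\sqrt{F_1},\ldots,\sqrt{F_4})$. A non empty product of distinct $F_j$ has odd order along some $M_p$, so it is not a square. Hence $\pi$ is a connected Galois cover with group $G$.

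In the analytic topology, all the $F_j$ are locally squares away from the curves. Near a point of $M_p=\{z_1=0\}$ each $F_j$ is a square or $z_1$ times a square, and the second case occurs since $p\neq 0$. So $\widetilde{X}$ is smooth, $\pi$ is \'etale away from the curves, and over them it is locally $(z_1,z_2)\mapsto(z_1^2,z_2)$. The reduced inverse image of $M_p\simeq\PP^1$ is an \'etale cover of degree 8. It therefore consists of 8 disjoint rational curves $E$, and $2E^2=\pi^*M_p\cdot E=-2$.

We contract these 120 curves and obtain a smooth projective surface $X$ with an action of $G$. The holomorphic 2-form of $Y$ pulls back to an invariant 2-form on $X$, which has no zeros outside 120 points, hence no zeros at all. The Euler number of $X$ is $16(24-30)+120=24$. By Noether's formula $\chi(\mathcal{O}_X)=2$, so $X$ is a K3 surface. The action is symplectic and $Y=\widetilde{X}/G$ is the minimal resolution of $X/G$.
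\end{proof}

\subsection{The lattice $M$ and its orthogonal complement}
The group $GL(V)$ acts on $M$ by permuting the classes $M_p$.

\begin{prop}\label{complement}
Let $Y$ be as in Theorem \ref{nodes}.
\begin{itemize}
\item[1)] The group $M^{\vee}/M\simeq(\Z/2\Z)^7$ consists of the classes $\bar{M}_W$ with $\sum_{p\in W}p=0$. It has five non zero orbits under $GL(V)$. One is the class of $\bar{M}_{V^{\times}}$, and the other four correspond to the four values of $|W|$ modulo $4$.
\item[2)] The orthogonal complement $M^{\perp}$ in $H^2(Y,\Z)$ is isometric to $I(2)$.
\item[3)] Under any such isometry, $h/2+\bar{M}_{V^{\times}}\in H^2(Y,\Z)$.
\end{itemize}
\end{prop}
\begin{proof}
{\bf 1)} Modulo the $M_p$, the elements of $M^{\vee}$ are the $\bar{M}_{\varphi}$ such that $\sum_p\varphi(p)\ell(p)=0$ for all linear forms $\ell$. This is the condition in the statement, and it defines a space of functions on $V^{\times}$ of dimension 11. By \eqref{sum}, the polynomial functions of degree at most 2 on $V$ restrict injectively to $V^{\times}$ and satisfy the condition. They form a space of dimension $1+4+6=11$, so $M^{\vee}/M$ is the space of these polynomials modulo the linear forms.

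A class in this quotient is given by the constant term and by the alternating bilinear form associated to the quadratic part. Alternating forms are classified by their rank, so the non zero orbits are represented by
$$1,\qquad x_1x_2,\qquad 1+x_1x_2+x_3x_4,\qquad x_1x_2+x_3x_4,\qquad 1+x_1x_2.$$
Their supports in $V^{\times}$ have $15$, $4$, $9$, $6$, $11$ elements. Since $M$ is even and $\bar{M}_W^2=-|W|/2$, the residue of $|W|$ modulo 4 depends only on the orbit.

{\bf 2)} The lattice $N=M^{\perp}$ has signature $(3,4)$, and $N^{\vee}/N\simeq(\Z/2\Z)^7$ by \eqref{glue}. As its rank is 7, this means $N^{\vee}=\frac12N$. So half the form of $N$ is integral and unimodular. It is odd, because an even unimodular lattice has even rank. An odd indefinite unimodular lattice is determined by its signature, \cite[Chapter V, Theorem 4]{Serre}, hence $N\simeq I(2)$.

{\bf 3)} By \eqref{glue}, for each $x\in I$ there is a set $W(x)$ with $x/2+\bar{M}_{W(x)}\in H^2(Y,\Z)$, and this gives a bijection $I/2I\to M^{\vee}/M$. Two such classes have an integral intersection number, so
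$$(x,y)\equiv|W(x)\cap W(y)|\bmod 2.$$
If $W(x)=V^{\times}$, then $(x,y)\equiv|W(y)|\equiv(y,y)$ for all $y$. Thus $x\in h+2I$.
\end{proof}

\subsection{The lattices $NS(Y)$ and $T_Y$}
\begin{theorem}[{cf.\ \cite[Proposition 8.1 and Theorem 8.3]{GS}}]\label{NSY}
Let $Y$ be a projective K3 surface which is the minimal resolution of the quotient of a K3 surface by a symplectic action of $G$. Then $\rho(Y)\geq 16$. Assume that $\rho(Y)=16$ and let $L$ be a generator of $NS(Y)\cap M^{\perp}$, with $L^2=2d>0$. Then $\Z L\oplus M$ has index $2$ in $NS(Y)$, which is obtained by adding a class $L/2+\bar{M}_W$ with $\bar{M}_W\in M^{\vee}\setminus M$ and $|W|\equiv d\bmod 4$. Up to isometries of $M$ the possibilities are the following, where points of $V$ are written as words:
\begin{itemize}
\item[i)] $d\equiv 1\bmod 4$ and $W=\{1101,\,1110,\,1111,\,1000,\,0100\}$;
\item[ii)] $d\equiv 2\bmod 4$ and $W=\{0001,\,0010,\,0011,\,1000,\,0100,\,1100\}$;
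\item[iii)] $d\equiv 3\bmod 4$ and $W=\{0001,\,0010,\,0011\}$;
\item[iv)] $d\equiv 7\bmod 8$ and $W=V^{\times}$;
\item[v)] $d\equiv 0\bmod 4$ and $W=\{1100,\,1110,\,1101,\,1111\}$.
\end{itemize}
In the cases {\rm i), ii), iii), v)} we have $T_Y\simeq U(2)^{\oplus 2}\oplus\langle -2\rangle\oplus\langle -2d\rangle$. In case {\rm iv)}, with $d=8t-1$, the lattice $T_Y$ and its discriminant form are
$$U(2)^{\oplus 2}\oplus\begin{bmatrix}-8&2\\2&-4t\end{bmatrix},\qquad q_2\oplus q_2\oplus\begin{pmatrix}0&1/2\\1/2&-(d+1)/2d\end{pmatrix},$$
where $q_2$ is the discriminant form of $U(2)$ and the discriminant group is $(\Z/2\Z)^5\oplus\Z/2d\Z$. Each case occurs for every $d>0$ which satisfies its congruence. In particular every $d>0$ occurs.
\end{theorem}
\begin{proof}
\emph{The N\'eron--Severi group.} By Theorem \ref{nodes} the negative definite lattice $M$ lies in $NS(Y)$, so $\rho(Y)\geq 16$. If equality holds, $L$ is a primitive vector of $M^{\perp}=I(2)$ with $(L,L)=d$. Since $I$ is unimodular, $L\cdot M^{\perp}=2\Z$, and the index is 2 by Lemma \ref{index}. The class to be added is $L/2+\bar{M}_W$ with $W=W(L)$. Here $\bar{M}_W\notin M$ because $L$ is primitive, and $|W|\equiv d\bmod 4$ because the square $(d-|W|)/2$ of the class is even.

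Each of the sets in i), ii), iii), v) has sum zero. They have $5$, $6$, $3$, $4$ elements, while the sets which represent $0$ or $\bar{M}_{V^{\times}}$ have $0$, $8$, $15$ or $7$ elements. By Proposition \ref{complement}, 1), the five sets in the statement therefore represent the five non zero orbits. By Proposition \ref{complement}, 3), we can take $W=V^{\times}$ if and only if $L$ is characteristic. By Lemma \ref{orbits} this means that $L$ is equivalent to $v_3$, and then $d=8t-1$.

\emph{The transcendental lattice.} We have $T_Y\simeq v_i^{\perp}(2)$, which we read off from Lemma \ref{orbits}. For $i=1,2$ the binary summand of $v_i^{\perp}$ is $\langle -1\rangle\oplus\langle -d\rangle$; for $i=2$ one uses the basis $c_2$, $c_2+e-tf$. For $i=3$ put $a=c_3$ and $b=e-tf$, so that $a^2=-8$, $a\cdot b=2$, $b^2=-4t$ and $\langle a,b\rangle$ has discriminant $4d$. The vector $z=(2ta+b)/d$ satisfies $z\cdot a=-2$, $z\cdot b=0$ and $z^2=-(d+1)/2d$. Hence $a/2$ and $(ta+b)/2+z$ generate the discriminant group $\Z/2\Z\oplus\Z/2d\Z$ of $\langle a,b\rangle$, and they give the matrix in the statement.

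\emph{Existence.} Any 15 of the 16 exceptional curves of a projective Kummer surface give a primitive copy of $M$ in the K3 lattice, with orthogonal complement $I(2)$. Take $L=v_i$ with $t\geq 1$, and let $S$ be the minimal primitive sublattice containing $\Z L\oplus M$. It has signature $(1,15)$, so by the surjectivity of the period map there is a marked projective K3 surface $Y$ with $NS(Y)=S$. Changing the marking by a sign and by reflections in $(-2)$-classes of $S$, we may assume that $L$ is nef (see \cite[Chapters 7 and 8]{Huy}).

An irreducible curve orthogonal to $L$ has its class in $M$, so it is a smooth rational curve. An element of $M$ with a non integral coefficient has eight such coefficients, hence square at most $-4$. So the class of the curve is one of the $\pm M_p$. Conversely, by Riemann--Roch one of $\pm M_p$ is effective, and as $L$ is nef it is a sum of curves orthogonal to $L$. Thus there are exactly 15 such curves, one for each $p$, and they are disjoint. By Theorem \ref{nodes} the surface $Y$ is a resolved quotient. The vectors $v_1$, $v_2$ give all the cases i), ii), iii), v), and $v_3$ gives case iv).
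\end{proof}

\begin{rem}\label{mod16}
Contracting the 15 curves, we get a K3 surface with exactly 15 nodes and a primitive polarization of any given degree $2d$. In \cite[Theorem 8.3]{GS} case iv) is listed for all $d\equiv 3\bmod 4$. The proof above shows that it is empty if $d\equiv 3\bmod 8$. That the occurrence of the codes of nodal K3 surfaces depends on the degree modulo 16 was found in \cite{Catanese}. In our case the reason is that a characteristic vector of $I$ has square $-1$ modulo 8.
\end{rem}

\section{The maps $\pi_*$, $\pi^*$ and the invariant lattice}\label{sec: maps}
Let $X$, $\widetilde{X}$, $Y$ be as in Section \ref{sec: X}. We deduce \eqref{invariant} from Proposition \ref{complement}, whose proof did not use it. We regard $H^2(X,\Z)$ as the orthogonal complement of the exceptional curves in $H^2(\widetilde{X},\Z)$. Then $\pi$ induces adjoint maps
$$\pi_*:H^2(X,\Z)\lra M^{\perp}=I(2),\qquad \pi^*:M^{\perp}\lra H^2(X,\Z),$$
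with $\pi_*\pi^*=16$ and $\pi^*\pi_*=\sum_{g\in G}g^*$. So $\theta=\frac14\pi^*$ is a Hodge isometry from $M^{\perp}\otimes\Q$ onto $H^2(X,\Q)^G$.

We will use Hopf's exact sequence. Its cohomological counterpart was applied to symplectic quotients by Garbagnati, \cite[Proposition 2.4]{Gar}, and by Whitcher, \cite[Theorem 2.1]{Whi}, and it gives the discriminant of the invariant lattice. The additional step here is to follow the class $h$, which gives the lattice itself.

\begin{prop}\label{pullback}
We have $\pi_*H^2(X,\Z)=\Z h+2I$, and $\theta$ maps $I_0(2)$ isometrically onto $H^2(X,\Z)^G$.
\end{prop}
\begin{proof}
Let $J=\pi_*H^2(X,\Z)$. Since $\theta(x)\cdot y=\frac12(x,\pi_*y)$ and $H^2(X,\Z)$ is unimodular, $\theta(x)$ is integral if and only if $(x,J)\subset 2\Z$. For $J=\Z h+2I$ this says that $x\in I_0$. So it suffices to prove the first assertion.

Let $\Delta=\bigcup_pM_p$ and $Y^{\circ}=Y\setminus\Delta$. With coefficients in $\Z$ or in $\F$ we have the exact sequence
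\begin{equation}\label{gysin}
0=H^1(\Delta)\lra H_2(Y^{\circ})\lra H_2(Y)\lra H^2(\Delta),
\end{equation}
so $H_2(Y^{\circ},\Z)=M^{\perp}$. The complement $X^{\circ}$ of the 120 fixed points in $X$ is the universal cover of $Y^{\circ}$, with group $G$, and $H_2(X^{\circ},\Z)=H_2(X,\Z)$. By Hopf's theorem, \cite[Theorem II.5.2]{Brown}, the sequence
$$H_2(X^{\circ},\Z)\stackrel{\pi_*}{\lra}H_2(Y^{\circ},\Z)\lra H_2(G,\Z)\lra 0$$
is exact. Thus $I/J\simeq H_2(G,\Z)=\bigwedge^2G\simeq(\Z/2\Z)^6$, and $J$ contains $2I$ with index 2. It remains to show that $h$ maps to zero in $H_2(G,\Z)$. This group is killed by 2, so it embeds in $H_2(G,\F)$. The dual space $H^2(G,\F)$ is spanned by the products $\alpha\cup\beta$ with $\alpha,\beta\in\mathrm{Hom}(G,\F)$. So we have to check that these products vanish on $h$.

A tubular neighbourhood of $M_p$, with $M_p$ removed, retracts onto a copy of $\R\PP^3$. Let $R_p\simeq\R\PP^2$ be a plane in it. The sequence \eqref{gysin} for this neighbourhood shows that $R_p$ is homologous to $M_p$ modulo 2. By Proposition \ref{complement}, 3), and by \eqref{gysin} for $Y$, we get $h=\sum_p[R_p]$ in $H_2(Y^{\circ},\F)$. The generator of $\pi_1(R_p)$ maps to the involution $g_p\in G$ whose fixed points lie over the corresponding node, so $\alpha\cup\beta$ takes the value $\alpha(g_p)\beta(g_p)$ on $R_p$. The $g_p$ are all the non zero elements of $G$. Hence the value on $h$ is $\sum_{g\in G}\alpha(g)\beta(g)$, which is zero by \eqref{sum}.
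\end{proof}

\begin{cor}\label{match}
We have $\rho(X)=\rho(Y)$. If this number is $16$ and the class $L$ of $Y$ is equivalent to $v_i$, then the class $L$ of $X$ is equivalent to $w_i$, with the same $t$. In particular every case of Theorem \ref{NSX} occurs.
\end{cor}
\begin{proof}
The Hodge isometry $\theta$ identifies the rational spans of $NS(Y)\cap M^{\perp}$ and $NS(X)\cap\Omega^{\perp}$, and $w_i$ generates $I_0\cap\Q v_i$. Every $v_i$ with $t\geq 1$ occurs by Theorem \ref{NSY}.
\end{proof}

\begin{rem}
For $t=1$ and $i=1,2$ the degrees of $X$ and $Y$ are $(4,4)$ and $(8,2)$. These are the examples of \cite[Section 10]{GS}: the Heisenberg invariant quartics, whose quotients are sections of the Igusa quartic, and the intersections of three diagonal quadrics in $\PP^5$, whose quotients are double planes branched along six lines.
\end{rem}

\end{document}
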